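\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{Th}{Theorem}
\newtheorem{pro}{Proposition}

\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bt}{{\boldsymbol t}}
\newcommand{\bg}{{\boldsymbol g}}
\newcommand{\br}{{\boldsymbol r}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\A}{{\cal A}}
\newcommand{\K}{{\cal K}}
\newcommand{\D}{{\partial}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\tr}{{\operatorname{t}}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1.}}

\begin{document}
\title{From Lam\'e Equations back to Ramond Fermions:\\
Deformations and Transformations of\\
Orthogonal Curvilinear Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all deformations and all transformations of orthogonal coordinate
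systems in $\R^N$, $N\geq3$, that are given by smooth functions of finitely
many derivatives, Ribaucour data and BKP potentials. The deformations are
sums of Wronskian fields and of flows labelled by $N$ self-adjoint ordinary
differential operators, constant coefficients giving the BKP hierarchy. Near
a generic point, every non-trivial transformation is a product of Ribaucour
transformations, up to a relabelling of the coordinates.
\end{abstract}
\newpage

\section{Introduction}

In \cite{MM} Ma\~nas and Mart\'\i nez Alonso applied the neutral Ramond
fermions of BKP theory \cite{DJKM} to orthogonal curvilinear coordinates.
They proved that the higher times of the $N$-component BKP hierarchy deform
orthogonal nets into orthogonal nets, and that the vertex operator acts as a
Ribaucour transformation. Both results lead from the fermions to the geometry.
They leave open whether the geometry has deformations or transformations
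which the fermions miss.

Here we prove converses to both results. Most earlier work on the Lam\'e
equations \cite{Darboux} is constructive. Solutions were obtained by dressing
\cite{Zakharov} and from algebraic curves \cite{Krichever}. Ribaucour
transformations were iterated in \cite{GT,LM,DFT}, and by means of vertex
operators in \cite{DMM}. The BKP hierarchies are known to have additional
symmetries of Orlov--Schulman type \cite{OS,KvdL,Wu} and squared
eigenfunction symmetries \cite{CHH}; the deformations in our list are
geometric forms of these. The closest completeness theorems are of a different
nature. Ganzha \cite{Ganzha} showed for $N=3$ that iterated Ribaucour
transformations reach arbitrary finite jets of solutions, which does not
exclude other transformations. Shemyakova \cite{Shemyakova} factorized all
Darboux transformations of one linear hyperbolic equation, and
\cite{LM,DFT} factorize the vectorial Ribaucour transformation. In these
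factorization theorems the form of the transformation is prescribed in advance.

We prescribe no form. We admit any smooth function of the net, of $M\geq0$
Ribaucour data, and of finitely many of their derivatives and potentials,
the coefficients of the Baker function among them. For $N\geq3$ we obtain:
\begin{enumerate}
\item The complete list of iso-orthogonal deformations (Theorem 1). For
$M=0$, those which do not involve the curvilinear coordinates explicitly are
exactly the combinations of BKP flows and conformal vector fields.
\item The complete list of transformations (Theorem 2). The non-trivial ones
come from the group $O(N+M+1,M+1)$ and are products of at most $N+2M+2$
Ribaucour transformations. For $M=0$ only M\"obius maps remain.
\end{enumerate}
A deformation is not assumed to have a Lax representation, to act on the
potentials, or to commute with the higher flows. A transformation is not assumed
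to be invertible or to preserve the coordinate lines. Both results fail for
$N=2$, where all holomorphic maps preserve orthogonality.

Our method uses the affine coordinates of the Sato Grassmannian
\cite{Sato,SW}, whose differentials are fermion bilinears. They define a
covering in the sense of \cite{KV}, and our deformations are its shadows of
symmetries. The descent on the highest derivatives is a standard strategy, see
for example \cite{AT}. In \S5 we also adapt the arguments behind
B\"acklund's theorem on contact transformations \cite{Backlund} and Liouville's
theorem on conformal maps.

We recall the Lam\'e equations and the Ribaucour data in \S2. The potentials,
the bilinears and the flows are introduced in \S3. Deformations are classified
in \S4 and transformations in \S5.

\section{Lam\'e equations and Ribaucour data}

Throughout, $N\geq3$ and $\D_i=\D/\D u_i$. An orthogonal net is a smooth map
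$\bu\mapsto\bx(\bu)\in\R^N$, defined on a box in $\R^N$, with
$\D_i\bx=H_i\bg_i$, where $H_i>0$ and $\{\bg_i\}$ is an orthonormal frame.
Its rotation coefficients are $\beta_{ij}=\D_iH_j/H_i$, $i\neq j$, and
\begin{equation}\label{frame}
\D_k\bg_i=\beta_{ik}\bg_k\quad(i\neq k),\qquad
\D_k\bg_k=-\sum_{l\neq k}\beta_{lk}\bg_l .
\end{equation}
The compatibility conditions are the Lam\'e equations
\begin{equation}\label{lame}
\D_k\beta_{ij}=\beta_{ik}\beta_{kj},\qquad
\D_i\beta_{ij}+\D_j\beta_{ji}+\sum_{l\neq i,j}\beta_{li}\beta_{lj}=0,
\end{equation}
with $i,j,k$ distinct. For the Laplace operators
\[
L_{ij}:=\D_i\D_j-\Gamma_{ij}\D_i-\Gamma_{ji}\D_j,\qquad
\Gamma_{ij}:=\D_jH_i/H_i,\qquad i\neq j,
\]
one has $L_{ij}\bx=0$, and $L_{ij}H_k=0$ if $k\neq i,j$.

The equations $L_{ij}\phi=0$ are equivalent to
$\D_j\zeta_i=\beta_{ij}\zeta_j$, where $\zeta_i=\D_i\phi/H_i$. For a
solution $\phi$, the vector $\grad\phi=\sum_k\zeta_k\bg_k$ has
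$\D_k\grad\phi$ parallel to $\bg_k$, and the \emph{Ribaucour transformation}
with datum $\phi$ is
\begin{equation}\label{ribaucour}
{\cal R}(\bx)=\bx-\frac{2\phi\,\grad\phi}{|\grad\phi|^2}.
\end{equation}

We fix $M\geq0$ and consider a net together with $M$ such data. Let
$\bx^1,\dots,\bx^M$ be their gradients and let $\bx^0=\bx$, $H^0_k=H_k$. As in
\cite{LM}, there are functions $H^a_k$ and $\Omega^{ab}$, $a,b=0,\dots,M$, with
\begin{equation}\label{data}
\D_k\bx^a=H^a_k\bg_k,\qquad
\D_k\Omega^{ab}=H^a_k\,\bg_k\cdot\bx^b,\qquad
\Omega^{ab}+\Omega^{ba}=\bx^a\cdot\bx^b ,
\end{equation}
and $\D_kH^a_j=H^a_k\beta_{kj}$ for $j\neq k$. The elements of the real vector space
\[
{\cal E}:=\operatorname{span}\{1,x_1,\dots,x_N,\Omega^{00},\dots,\Omega^{0M}\}
\]
solve the Laplace equations, and $\grad\Omega^{0a}=\bx^a$.

\section{BKP potentials and fermion bilinears}

Let $I$ be the set of pairs $\alpha=(i,n)$, with \emph{direction}
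$i=1,\dots,N$ and \emph{level} $n\geq0$. We abbreviate $(i,0)$ to $i$ and put
$\alpha^+=(i,n+1)$. Let $\hat I$ be the disjoint union of $I$ and the labels
$a=0,\dots,M$, which have no direction. A term with index $\alpha+k$ means
the term with index $\alpha^+$ if $\alpha$ has direction $k$, and zero otherwise.

By \emph{potentials} we mean functions $\beta_{\alpha\gamma}$,
$\alpha\in\hat I$, $\gamma\in I$, which extend the $\beta_{ij}$ and the
$H^a_j$ (we write $H^a_\gamma$ for $\beta_{a\gamma}$) and satisfy
\begin{gather}
\D_k\beta_{\alpha\gamma}=\beta_{\alpha+k,\gamma}+\beta_{\alpha,\gamma+k}
+\beta_{\alpha k}\beta_{k\gamma},\label{riccati}\\
C_{\alpha\gamma}:=\beta_{\alpha^+\gamma}+\beta_{\gamma^+\alpha}
+\sum_{l=1}^N\beta_{l\alpha}\beta_{l\gamma}=0,\qquad \alpha,\gamma\in I.
\label{isotropy}
\end{gather}
Proposition \ref{flows} will show how a BKP Baker function produces them.

Let $\cal M$ be the space of the variables
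$\bu,\bg_i,\bx^a,\Omega^{ab},\beta_{\alpha\gamma}$, subject to $H_i>0$, to
orthonormality and to the algebraic relations in \eqref{data} and
\eqref{isotropy}. For any total order on $I$, free coordinates on $\cal M$ are
\begin{equation}\label{coordinates}
\bu,\quad(\bg_i)\in O(N),\quad\bx^a,\quad\Omega^{ab}\ (a<b),\quad
H^a_\gamma,\quad\beta_{k\gamma},\quad\beta_{\alpha^+\gamma}\ (\alpha<\gamma).
\end{equation}
Equations \eqref{frame}, \eqref{data} and \eqref{riccati} define total
derivatives $D_k$. All derivatives of the net and of its data are thus
functions on $\cal M$.

\begin{pro}\label{potentials}
\begin{enumerate}
\item The $D_k$ are commuting vector fields on $\cal M$. Any values of finitely
many coordinates \eqref{coordinates} are attained by some net with data and
potentials.
\item Every net with data has potentials.
\end{enumerate}
\end{pro}
\begin{proof}
1. Cross differentiation shows that the equations \eqref{riccati} are
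compatible. They imply
\begin{equation}\label{DC}
D_kC_{\alpha\gamma}=C_{\alpha+k,\gamma}+C_{\alpha,\gamma+k}
+C_{\alpha k}\beta_{k\gamma}+\beta_{k\alpha}C_{k\gamma},
\end{equation}
so they preserve \eqref{isotropy}. They contain the first Lam\'e equation, and
$C_{ij}=0$ is the second. Hence \eqref{frame} and \eqref{data} are compatible
too. Now set all but finitely many coordinates equal to zero. For large $n$
the resulting point lies in the submanifold where $\beta_{\alpha\gamma}=0$ for
all $\gamma$ of level $\geq n$. This submanifold has finite dimension and the
$D_k$ are tangent to it, so the Frobenius theorem applies.

2. We first solve \eqref{riccati} for $\gamma=j\neq k$. Let $\alpha=(i,m)$, and
suppose that the $\beta_{\alpha j}$, $j\neq i$, are known and satisfy these
equations for $k\neq i$, as they do for $m=0$. The equations
$\D_k\beta_{\alpha i}=\beta_{\alpha k}\beta_{ki}$, $k\neq i$, are then
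compatible and determine $\beta_{\alpha i}$ up to a function of $u_i$. Put
$\beta_{\alpha^+j}=\D_i\beta_{\alpha j}-\beta_{\alpha i}\beta_{ij}$ for
$j\neq i$. Differentiation gives
$\D_k\beta_{\alpha^+j}=\beta_{\alpha^+k}\beta_{kj}$ for $k\neq i,j$, so the
induction continues. The equations obtained say that the operators
$({\cal D}_ky)_\alpha=\D_ky_\alpha-y_{\alpha+k}-\beta_{\alpha k}y_k$ commute,
and that ${\cal D}_k$ annihilates the column $\beta_{\cdot j}$ for $k\neq j$.
Therefore the columns $\beta_{\cdot(j,n)}={\cal D}_j^n\beta_{\cdot j}$ solve
\eqref{riccati}.

To achieve \eqref{isotropy}, call the sum of the two levels the weight, and
suppose that $C$ vanishes in weights below $s$. The entries of weight $s$ with
two different directions vanish, by \eqref{DC} if $s>0$ and by \eqref{lame} if
$s=0$. Equation \eqref{DC} also gives
$C_{(i,s-n)(i,n)}=(-1)^nC_{(i,s)i}$, and shows that this is a function of $u_i$
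alone. For odd $s$ it vanishes, since $C$ is symmetric. For even $s$, adding
$f(u_i)$ to $\beta_{(i,s+1)i}$ adds $f$ to $\beta_{(i,1)(i,s)}$ and leaves the
$\beta$'s of weight $\leq s$ unchanged. It thus adds $2f$ to $C_{(i,s)i}$,
which can be made zero.
\end{proof}

We work on an arbitrary box ${\cal O}\subset\cal M$, obtained by restricting
finitely many coordinates to intervals, with a chart on $O(N)$. Let $\A$ be
the algebra of smooth functions on $\cal O$ that depend on finitely many
coordinates. We call $V\in\A^N$ an \emph{iso-orthogonal deformation} if
\[
S_{ij}(V):=D_iV\cdot D_j\bx+D_jV\cdot D_i\bx=0,\qquad i\neq j.
\]
By Proposition \ref{potentials} this says that $\bx+\epsilon V$ is orthogonal
to first order in $\epsilon$, for all nets, data and potentials with values in
$\cal O$.

Let $W$ be the free $\A$-module with basis $r_\alpha$, $\alpha\in\hat I$. These
play the role of fermion modes. We write $w^a$ for $r_a$ and $w$ for $w^0$, and
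we extend the $D_k$ to $W$ and $\Lambda^2W$ by the Leibniz rule and
\[
D_kr_\alpha=r_{\alpha+k}+\beta_{\alpha k}r_k .
\]
They commute by \eqref{riccati}. From now on $L_{ij}$ is formed with the $D_k$.
We have $D_kw=H_kr_k$ and $L_{ij}w=0$. By \eqref{frame}, \eqref{riccati} and
\eqref{isotropy}, the elements
\[
\bar r_\gamma:=r_{\gamma^+}+\sum_l\beta_{l\gamma}r_l,\qquad
\br:=\sum_lr_l\,\bg_l
\]
satisfy
\begin{equation}\label{bar}
D_k\bar r_\gamma=\bar r_{\gamma+k}+\beta_{k\gamma}\bar r_k,\qquad
D_k\br=\bar r_k\,\bg_k .
\end{equation}
The $w^a,r_k,\bar r_\gamma$ form a second basis of $W$. The $\A$-linear map
$\ev:W\to\A^N$ which sends them to $\bx^a,\bg_k,0$ commutes with the $D_k$.

\begin{pro}\label{bilinears}
Let $d$ be the differential at fixed $\bu$. The formulas
\begin{equation}\label{d}
\begin{aligned}
d\beta_{\alpha\gamma}&=r_\alpha\wedge\bar r_\gamma,&
d\bg_i&=r_i\wedge\br,\\
d\bx^a&=w^a\wedge\br,&
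d\Omega^{ab}&=w^a\wedge(\bx^b\cdot\br-w^b)
\end{aligned}
\end{equation}
identify the module of differentials with $\Lambda^2W$, and $dD_k=D_kd$.
\end{pro}
\begin{proof}
The formulas respect the algebraic relations. For example,
$dC_{\alpha\gamma}=\bar r_\alpha\wedge\bar r_\gamma+\bar r_\gamma\wedge\bar r_\alpha=0$.
The differentials of the coordinates \eqref{coordinates} are related by a block
triangular invertible substitution to the basis $r_i\wedge r_j$,
$w^a\wedge r_k$, $w^a\wedge w^b$, $w^a\wedge\bar r_\gamma$,
$r_k\wedge\bar r_\gamma$, $\bar r_\alpha\wedge\bar r_\gamma$. Applying $D_k$
to \eqref{d} and using \eqref{bar}, we obtain the differentials of
\eqref{riccati}, \eqref{frame} and \eqref{data}.
\end{proof}

We now construct the flows. Let $P=(P_1,\dots,P_N)$, where
$P_i=\sum_np_{in}(u_i)\D^n$ is a differential operator with formal adjoint
$P_i^*$. For families $y,z$ indexed by $I$, we regard $y_{(i,n)}$ as the $n$-th
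formal $u_i$-derivative of $y_i$, and put
\[
(Pz)_i:=\sum_np_{in}z_{(i,n)},\qquad
B_P(y,z):=\sum_{i,n}\ \sum_{s+t=n-1}(-1)^s(p_{in}y_i)^{(s)}z_{(i,t)},
\]
with $s,t\geq0$. The $i$-th summand of $B_P$ is the Lagrange concomitant: its
formal derivative is $y_i(Pz)_i-(P^*y)_iz_i$. With $H=(H^0_\gamma)$ define
\[
Z^P:=B_P(H,r),\qquad \rho^P_k:=(Pr)_k+B_P(\beta_{k\cdot},r).
\]
The Lagrange identity and \eqref{riccati} give
\begin{equation}\label{lax}
D_jZ^P=H_j\rho^P_j+K_jr_j,\qquad
D_j\rho^P_k=\beta_{kj}\rho^P_j+K_{kj}r_j\quad(j\neq k),
\end{equation}
where
\begin{align*}
K_j&=-(P^*H)_j+B_P(H,\beta_{\cdot j}),\\
K_{kj}&=(P\beta_{\cdot j})_k-(P^*\beta_{k\cdot})_j
+B_P(\beta_{k\cdot},\beta_{\cdot j}).
\end{align*}
In particular
\begin{equation}\label{LZ}
L_{jk}Z^P\in\A r_j+\A r_k .
\end{equation}
If $P_i=Q_i\D$, then $B_P(y,z)=\sum_i(Q^*y)_iz_i+B_Q(y,z')$ with
$z'_\gamma=z_{\gamma^+}$. In this case we set
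\begin{equation}\label{VQ}
V_Q:=\ev Z^P=\sum_k\big[(Q^*H)_k-B_Q(H,\beta_{k\cdot})\big]\bg_k .
\end{equation}

Recall that the Baker function of \cite{MM} is a matrix
$\psi=(1+O(z^{-1}))\psi_0$, where $\psi_0$ is diagonal with entries
$\exp\sum_{n\text{ odd}}z^nt_{i,n}$ and $u_i=t_{i,1}$. The $N$-component BKP
hierarchy states that the constant term in $z$ of
$\psi(z,\bt)\psi^\tr(-z,\bt')$ is $G(\bt)G^\tr(\bt')$. The rows of $G$ are the
$\bg_k$.

\begin{pro}\label{flows}
\begin{enumerate}
\item With $\Delta=Q-Q^*$ we have
\begin{equation}\label{strain}
S_{jk}(V_Q)=-H_jH_k\big[(\Delta\beta_{k\cdot})_j+(\Delta\beta_{j\cdot})_k
+B_\Delta(\beta_{j\cdot},\beta_{k\cdot})\big].
\end{equation}
Thus $V_Q$ is an iso-orthogonal deformation if $Q=Q^*$.
\item A Baker function determines a solution $\beta_{\alpha\gamma}$,
$\alpha,\gamma\in I$, of \eqref{riccati} and \eqref{isotropy}. Its
$t_{i,2n+1}$-flow moves the frame as $V_Q$ does, for $Q_i=\D^{2n}$ and $Q_j=0$,
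$j\neq i$.
\end{enumerate}
\end{pro}
\begin{proof}
1. By \eqref{lax}, $D_jV_Q=H_j\ev\rho_j^P+K_j\bg_j$, and
\begin{equation}\label{rotation}
\bg_k\cdot\ev\rho^P_j=-(Q\beta_{k\cdot})_j+(Q^*\beta_{j\cdot})_k
-B_Q(\beta_{j\cdot},\beta_{k\cdot}).
\end{equation}
Symmetrize, using $B_Q(z,y)=-B_{Q^*}(y,z)$.

2. Let $\cal W$ be spanned, over functions of $\bt$, by the rows $\psi_k$ of
$\psi$ and their derivatives. For $f,\hat f\in\cal W$ the constant term of
$f(z)\cdot\hat f(-z)$ is $\bg_f\cdot\bg_{\hat f}$, where $\bg_f$ is obtained
from $G$ as $f$ is from $\psi$. If $f=O(z^{-1})\psi_0$, pairing with the
$\psi_k$ gives $\bg_f=0$, and pairing with the $\D_k^m\psi_k$ then gives $f=0$.
Hence $\cal W$ has a unique basis of the form
\[
\psi_\alpha=\Big(z^me_i+\sum_{j,n}(-1)^n\beta_{\alpha(j,n)}z^{-n-1}e_j\Big)\psi_0,
\qquad\alpha=(i,m).
\]
Comparison of polynomial parts gives
$\D_k\psi_\alpha=\psi_{\alpha+k}+\beta_{\alpha k}\psi_k$, which is
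\eqref{riccati}. Pairing $\psi_{\gamma^+}$ with the $\psi_l$ gives
$\bg_{\psi_{\gamma^+}}=-\sum_l\beta_{l\gamma}\bg_l=\ev r_{\gamma^+}$, and
pairing it with $\psi_{\alpha^+}$ gives \eqref{isotropy}. In the same way
\[
\frac{\D\psi_k}{\D t_{i,2n+1}}=\delta_{ki}\psi_{(i,2n+1)}
+\sum_{s+t=2n}(-1)^s\beta_{k(i,s)}\psi_{(i,t)},
\]
so $\D\bg_k/\D t_{i,2n+1}=\ev\rho_k^P$. By \eqref{rotation} this vector is
normal to $\bg_k$. It is therefore the normal part of $D_kV_Q/H_k$.
\end{proof}

\section{From Lam\'e equations to BKP hierarchy}

We need the Laurent coefficients of the last proof as linear forms on $W$. For
$n\geq0$ let $\varepsilon_{i,n}(Z)$ be the coefficient of $r_{(i,n)}$ in $Z$,
and let $\varepsilon_{i,-n-1}(r_\alpha)=(-1)^n\beta_{\alpha(i,n)}$. Let
$\iota_{i,n}:\Lambda^2W\to W$ be the contraction
$Z\wedge Z'\mapsto\varepsilon_{i,n}(Z)Z'-\varepsilon_{i,n}(Z')Z$. By
\eqref{riccati}, for all $n\in\Z$,
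\begin{equation}\label{shift}
\varepsilon_{i,n}D_k=D_k\varepsilon_{i,n}+\delta_{ik}\varepsilon_{i,n-1},\qquad
\iota_{i,n}D_k=D_k\iota_{i,n}+\delta_{ik}\iota_{i,n-1}.
\end{equation}
On any given element these maps vanish for large $n$. Note also that
\begin{equation}\label{contract}
\iota_{i,n}d\beta_{\alpha\gamma}=\delta_{\alpha,(i,n)}\bar r_\gamma
-\delta_{\gamma,(i,n-1)}r_\alpha,\qquad n\geq1.
\end{equation}
The next proposition expresses the fact that a general net has no accidental
symmetry.

\begin{pro}\label{rigid}
\begin{enumerate}
\item Fix $k$. An element of $W$ annihilated by all $\varepsilon_{k,n}$, or of
$\Lambda^2W$ annihilated by all $\iota_{k,n}$, is zero.
\item If $Z\in W$ and $D_kZ\in\A Z$, then $Z=0$. If $f\in\A$ and $D_kf=0$,
then $f$ is a function of the $u_l$, $l\neq k$.
\item If $Z\in W$ and $L_{jk}Z=0$ for one pair $j\neq k$, then $Z=fw$, where
$f$ is a function of the $u_l$, $l\neq j,k$.
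\item If $\phi\in\A$ and $L_{jk}\phi=0$ for all $j\neq k$, then
$\phi\in\cal E$.
\end{enumerate}
\end{pro}
\begin{proof}
1. Such an element $Z=\sum z_\alpha r_\alpha$ has no terms of direction $k$,
and $\sum_\alpha z_\alpha\beta_{\alpha(k,n)}=0$ for all $n\geq0$. The
$\beta_{\alpha(k,n)}$ occurring here are independent coordinates, for a suitable
order on $I$. So this linear system has maximal rank on a dense set, and $Z=0$.
For $\Lambda^2W$, apply this to the contractions with the coefficient of each
$r_\alpha$.

2. By \eqref{shift} and descending induction on $n$, all $\varepsilon_{k,n}(Z)$
and all $\iota_{k,n}df$ vanish.

3. Take $j=2$, $k=3$. We first show that, for $y_2,y_3\in\A$,
\begin{equation}\label{low}
D_3y_2=\beta_{23}y_3,\ \ D_2y_3=\beta_{32}y_2\quad\Longrightarrow\quad
\iota_{3,n}dy_2=\iota_{3,n}dy_3=0\ \ (n\geq1).
\end{equation}
Indeed, we have
\[
D_3dy_2=\beta_{23}dy_3+y_3\,r_2\wedge\bar r_3,\qquad
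D_2dy_3=\beta_{32}dy_2+y_2\,r_3\wedge\bar r_2 .
\]
Suppose that the claim holds for $n+1$. Applying $\iota_{3,n+1}$ to the first
equation gives $\iota_{3,n}dy_2=0$. Applying $\iota_{3,n}$ to the second gives
$D_2\iota_{3,n}dy_3=0$, and statement 2 completes the induction.

Now $\rho_j=D_jZ/H_j$, $j=2,3$, satisfy
\begin{equation}\label{dirac}
D_3\rho_2=\beta_{23}\rho_3,\qquad D_2\rho_3=\beta_{32}\rho_2 .
\end{equation}
Consider any pair which satisfies the first equation modulo $r_3$ and the second
modulo $r_2$. Let $m\geq0$ be its highest level in direction 2. Applying
$\varepsilon_{2,m+1}$ to the second equation gives
$\varepsilon_{2,m}(\rho_3)=0$. Applying $\varepsilon_{2,m}$ to the first shows
that $f=\varepsilon_{2,m}(\rho_2)$ has $D_3f=0$, so $f$ is a function of $\bu$
independent of $u_3$. For $\{j,k\}=\{2,3\}$, equations \eqref{lax} remain true if the
coefficients of $P$ depend on the $u_l$, $l\neq2,3$, as parameters. We may thus
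subtract the pair $\rho^P$ with $P_2=f\D^m$ and the other $P_i$ zero. It
contains only terms of direction 2, and the subtraction removes level $m$.

Repeating this, and doing the same in direction 3, we get
\[
\rho_j=\rho_j^P+\sum_\alpha y_j^\alpha r_\alpha,\qquad j=2,3,
\]
where only $P_2,P_3$ may be non-zero and no $\alpha$ has direction 2 or 3. By
\eqref{dirac}, each pair $y^\alpha_2,y^\alpha_3$ satisfies the hypothesis of
\eqref{low}, and
\begin{equation}\label{stationary}
K_{23}+\sum_\alpha y_2^\alpha\beta_{\alpha3}=0 .
\end{equation}
If $P_3=f\D^n+\cdots$ with $n\geq1$, apply $\iota_{3,n+1}d$ to
\eqref{stationary}. By \eqref{contract} and \eqref{low} only the term
$-(P^*\beta_{2\cdot})_3$ contributes, and we find $(-1)^nfr_2=0$. Hence $P_3$
is multiplication by a function $f$, with $D_2f=0$. Applying $\iota_{3,1}d$ to
\eqref{stationary} now gives
\[
0=-(Pr)_2+fr_2-B_P(\beta_{2\cdot},r)-\sum_\alpha y_2^\alpha r_\alpha=fr_2-\rho_2 .
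\]
So $D_2(Z-fw)=0$ and $Z=fw$. The coefficient of $r_2$ in $L_{23}Z=0$ gives
$D_3f=0$.

4. Apply \eqref{low}, for all pairs of directions, to $y_j=D_j\phi/H_j$. It
shows that $Y=\grad\phi$ depends only on $\bu$, the frame, the $\bx^a$ and the
$\Omega^{ab}$. On such functions
\begin{equation}\label{Dlow}
D_k=\frac{\D}{\D u_k}+\sum_aH^a_kX_a(\bg_k)+\sum_{l\neq k}\beta_{lk}J_{lk}.
\end{equation}
Here $J_{lk}=-J_{kl}$ is the rotation $\bg_l\mapsto\bg_k$,
$\bg_k\mapsto-\bg_l$, and
\[
X_a(v)\bx^b=\delta_{ab}v,\qquad X_a(v)\Omega^{bc}=\delta_{ab}\,v\cdot\bx^c .
\]
For constant $v,v'$, the fields $X_a(v)$ and $X_b(v')$ commute if $v\perp v'$.
The fields and their brackets span all directions in the variables
$\bx^a,\Omega^{ab}$.

Since $D_kY$ is parallel to $\bg_k$, so is each coefficient of $D_kY$ as an affine
function of the $H^a_k$ and $\beta_{lk}$. Thus $J_{lk}Y$ is parallel to both
$\bg_k$ and $\bg_l$, and $Y$ does not depend on the frame. Varying the frame
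gives $\D Y/\D u_k=0$ and $X_a(v)Y=s_av$. For $v\perp v'$ we get
$(X_b(v')s_a)v=(X_a(v)s_b)v'$, so the $s_a$ are constant. Then
$Y-\sum s_a\bx^a$ is constant, and $\phi\in\cal E$.
\end{proof}

We can now classify the deformations.

\begin{Th}
Let $N\geq3$ and $M\geq0$.
\begin{enumerate}
\item A vector $V\in\A^N$ is an iso-orthogonal deformation if and only if
\[
V=V_Q+U,
\]
where each $Q_i$ is a self-adjoint differential operator in $u_i$ and $U$ is a
sum of Wronskians $\phi\grad\chi-\chi\grad\phi$ with $\phi,\chi\in\cal E$. Both
$Q$ and $U$ are unique.
\item If $M=0$ and the deformation $V$ does not depend explicitly on $\bu$,
it is a linear combination, with constant coefficients, of BKP flows and of a
conformal vector field.
\item If $M=0$ and the deformation $V$ depends only on $\bu$, $\bx$ and the
derivatives of $\bx$, it is the sum of a reparametrization
$\sum_if_i(u_i)D_i\bx$ and a conformal vector field.
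\end{enumerate}
\end{Th}
\begin{proof}
1. Since $D_j\grad\chi$ is parallel to $\bg_j$, we have
\begin{equation}\label{wronskian}
S_{jk}(\phi\grad\chi)=D_j\phi\,D_k\chi+D_k\phi\,D_j\chi .
\end{equation}
With \eqref{strain} this proves sufficiency. The expression $V\cdot\bg_k$ is
then a polynomial in the $H_\gamma$ and $\beta_{l\gamma}$ with linear part
$(QH)_k$, which proves uniqueness. Now let $V$ be any deformation.

\step{A linear problem in $\Lambda^2W$}
For distinct $i,j,k$ we have
\[
0=D_iS_{jk}+D_jS_{ik}-D_kS_{ij}
=2D_iD_jV\cdot D_k\bx+2D_iD_j\bx\cdot D_kV=2L_{ij}V\cdot D_k\bx .
\]
Hence $L_{ij}V=\Theta_{ij}D_i\bx+\Theta_{ji}D_j\bx$ with $\Theta_{ij}\in\A$. Put
\begin{gather*}
\sigma_i:=dV\cdot D_i\bx+d\bx\cdot D_iV,\\
\K_{ij}(\sigma):=D_i\sigma_j+D_j\sigma_i-2\Gamma_{ij}\sigma_i-2\Gamma_{ji}\sigma_j .
\end{gather*}
Then $\K_{ij}(\sigma)=dS_{ij}+2\,dV\cdot L_{ij}\bx+2\,d\bx\cdot L_{ij}V$, that is,
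\begin{equation}\label{killing}
\K_{ij}(\sigma)=2w\wedge(\Theta_{ij}D_iw+\Theta_{ji}D_jw).
\end{equation}
Call an $N$-tuple in $\Lambda^2W$ \emph{admissible} if each $\K_{ij}$ lies in
$\A\,w\wedge r_i+\A\,w\wedge r_j$. For $Z\in W$ define
\begin{equation}\label{eta}
\eta_i(Z):=Z\wedge D_iw+w\wedge D_iZ,\quad\text{so that}\quad
\K_{ij}(\eta(Z))=2w\wedge L_{ij}Z .
\end{equation}
Both $\sigma$ and, by \eqref{LZ}, $\eta(Z^P)$ are admissible. We shall prove that
$\sigma=\eta(Z)$ for some $Z$.

\step{Removal of the positive levels}
Let $\tau$ be admissible, with highest level $m\geq0$ in direction 1, and let
$j,k\neq1$ be distinct. Applying $\iota_{1,m+1}$ to $\K_{1j}(\tau)$ gives
\begin{equation}\label{top}
\iota_{1,m}\tau_j=0 .
\end{equation}
Suppose $m\geq1$ and write $\iota_{1,m}\tau_1=H_1Y$. Applying $\iota_{1,m}$ to
$\K_{1j}(\tau)$ gives
\[
\iota_{1,m-1}\tau_j=(D_jH_1)Y-H_1D_jY .
\]
Applying $\iota_{1,m-1}$ to $\K_{jk}(\tau)$ then gives
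$H_1L_{jk}Y=(L_{jk}H_1)Y=0$. By Proposition \ref{rigid}, $Y=f(u_1)w$.

Take $P_1=f\D^m$ and the other $P_i$ zero. By \eqref{lax}, the only term of level
$\geq m$ in $\eta(Z^P)$ is $fH_1\,w\wedge r_{(1,m)}$, in $\eta_1$, and no
positive level occurs in another direction. So adding $\eta(Z^P)$ to $\tau$
lowers $m$. By induction there are operators $P_i=Q_i\D$ such that
$\sigma'=\sigma-\eta(Z^P)$ has no positive level. We do not yet know that the $Q_i$
are self-adjoint. By \eqref{top} with $m=0$, in every direction,
\[
\sigma'_j=H_j\sum_a\phi^j_a\,w^a\wedge r_j+\theta_j,
\]
where $\phi^j_a\in\A$ and $\theta_j$ is a combination of the $w^a\wedge w^b$. The
coefficient of $r_i\wedge r_j$ in $\K_{ij}(\sigma')$ must vanish, which gives
\begin{equation}\label{cocycle}
\phi_0^j-\phi_0^i=\sum_{c\neq0}\Big(\phi^i_c\frac{H^c_j}{H_j}
-\phi^j_c\frac{H^c_i}{H_i}\Big).
\end{equation}

\step{Removal of the Ribaucour data}
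For $c\neq0$ let $\iota^c$ be the contraction with the coefficient of $w^c$. It
commutes with the $D_k$. Neither $d\bx$ nor $\eta(Z^P)$ contains $w^c$, so
$\iota^c\sigma'_j=\iota^cdV\cdot D_j\bx$. The left side contains no
$\bar r_\gamma$. Hence $V$ is independent of all $H^c_\gamma$ with $c\neq0$. By
\eqref{d}, so are the coefficients of the $\iota^c\sigma'_j$, and in particular
the $\phi^j_c$. Sum \eqref{cocycle} over $(i,j),(j,k),(k,i)$ and take the
coefficient of $H^c_k$. We find that $\phi_c:=\phi^j_c$ does not depend on $j$.

For fixed $c\neq0$ we can therefore write
\[
\xi_j:=\iota^c\sigma'_j-\phi_cD_jw+(D_j\phi_c)w=\sum_bv^b_jw^b .
\]
Since $\iota^c\K_{ij}(\sigma')=0$, we have $\K_{ij}(\xi)=2(L_{ij}\phi_c)w$. The
coefficient of $r_i$ gives $\sum_bv_j^bH_i^b=0$ for $i\neq j$. The coefficients
of $\xi_j$ are independent of $H^1_i,\dots,H^M_i$, so they all vanish. Thus
$\xi=0$, $L_{ij}\phi_c=0$ and
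\begin{equation}\label{Lc}
L_{ij}(\phi_cw^c)\in\A r_i+\A r_j .
\end{equation}
The admissible tuple $\sigma'-\eta(\sum_{c\neq0}\phi_cw^c)$ contains no $w^c$,
so its $j$-th member is a multiple of $w\wedge D_jw$. By \eqref{cocycle},
applied to this tuple, the factor does not depend on $j$. Calling it $2\phi_0$,
we have
\[
\sigma=\eta(Z),\qquad Z=Z^P+\sum_{a=0}^M\phi_aw^a .
\]

\step{Recovery of $V$}
Comparing \eqref{killing} with \eqref{eta} determines $L_{ij}Z$ modulo $w$, and
\eqref{LZ} and \eqref{Lc} give the coefficient of $w$:
\[
L_{ij}Z=\Theta_{ij}D_iw+\Theta_{ji}D_jw+(L_{ij}\phi_0)w .
\]
Hence $\Phi:=V-\ev Z$ satisfies $L_{ij}\Phi=-(L_{ij}\phi_0)\bx$. For any $F$ and
distinct $i,j,k$, the expression
\[
D_kL_{ij}F+\Gamma_{ij}L_{ik}F+\Gamma_{ji}L_{jk}F
=D_iD_jD_kF-\sum_{\text{cyclic}}\frac{D_jD_kH_i}{H_i}D_iF
\]
is symmetric in $i,j,k$. Taking $F=\Phi$ and $F=\phi_0$, we see that
$(L_{ij}\phi_0)D_k\bx$ is symmetric, and so zero. By Proposition \ref{rigid},
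all the $\phi_a$ and the components of $\Phi$ lie in $\cal E$. Therefore
\[
V=V_Q+U,\qquad
U=\sum_a\phi_a\bx^a+\Phi=\sum_{A,B}c_{AB}\,\chi_A\grad\chi_B,
\]
where the $\chi_A$ are the listed generators of $\cal E$ and the $c_{AB}$ are
constants.

By \eqref{wronskian}, $S_{jk}(U)$ is independent of the $\beta_{l\gamma}$. The
part of $S_{jk}(V)=0$ which is linear in them gives $Q=Q^*$, by \eqref{strain}.
Then $S_{jk}(U)=0$, so the matrix
$\sum(c_{AB}+c_{BA})\grad\chi_A\otimes\grad\chi_B$ is diagonal in an open set of
frames. It is therefore scalar, identically in the $\bx^a$. Take all the $\bx^a$
parallel. The quadratic and linear parts of this matrix then have rank at most
$2<N$, so they vanish, and so do their coefficients. Modulo Wronskians, $U$ is
thus a combination of terms $\grad\chi$ and of
$\sum_\mu x_\mu\grad x_\mu=\grad\Omega^{00}$. These are Wronskians with
$\phi=1$.

\medskip
2. For $M=0$ the space $\cal E$ is spanned by $1$, the $x_\mu$ and $|\bx|^2/2$.
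Its Wronskians span the translations, rotations, dilation and special conformal
fields. If $V$ is independent of $\bu$, so is $(QH)_k$. Each $Q_i$ is then a
constant combination of the $\D^{2n}$, and Proposition \ref{flows} applies.

\medskip
3. Suppose that $Q_i=f\D^{2s}+\cdots$ with $s\geq1$. Define two linear forms on
$\Lambda^2W$ by the finite sums
\begin{align*}
T(Z\wedge Z')&=\sum_{m+n=2s-1}(-1)^n\varepsilon_{i,m}(Z)\varepsilon_{i,n}(Z'),\\
T'(Z\wedge Z')&=\sum_{m+n=2s}(-1)^n(m-n)\varepsilon_{i,m}(Z)\varepsilon_{i,n}(Z'),
\end{align*}
over $m,n\in\Z$. By \eqref{shift}, $TD_k=D_kT$ and
$T'D_k=D_kT'+2\delta_{ik}T$. Both forms annihilate $d\bx$, hence the
differentials of all derivatives of $\bx$, hence $d(V\cdot\bg_i)$. On the other
hand, the only terms of $V\cdot\bg_i$ which contribute to $T'$ are
$fH_{(i,2s)}-fH_i\beta_{i(i,2s-1)}$. They give
$(2s+2)fH_i+2sfH_i$, so $f=0$. Thus every $Q_i$ is a function $f_i(u_i)$, and
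$V_Q=\sum_if_iH_i\bg_i$.
\end{proof}

\section{The Ribaucour transformation as a reflection}

We turn to finite transformations. Let $\tilde\bu,\tilde\bx\in\A^N$ with
$\det(D_k\tilde u_i)\neq0$, and let $\tilde D_i=\sum_kE_{ik}D_k$ be the total
derivatives with $\tilde D_i\tilde u_j=\delta_{ij}$. We call
$(\tilde\bu,\tilde\bx)$ a \emph{transformation} if the vectors
$\tilde D_i\tilde\bx$ are non-zero and mutually orthogonal. It is
\emph{trivial} if $\tilde\bx=F(\tilde\bu)$ for one fixed net $F$.

\step{The group}
Let $\E=\R^{M+1}\oplus\R^N\oplus\R^{M+1}$, with the form
\[
\langle(s,y,t),(s',y',t')\rangle=y\cdot y'-s\cdot t'-t\cdot s'
\]
of signature $(N+M+1,M+1)$. Consider the basis
\[
\mathbf w^a=(e_a,\bx^a,(\Omega^{ab})_b),\qquad
\mathbf e_\mu=(0,e_\mu,(x^b_\mu)_b),\qquad
\mathbf f_a=(0,0,e_a).
\]
Its only non-zero products are $\langle\mathbf e_\mu,\mathbf e_\mu\rangle=1$ and
$\langle\mathbf w^a,\mathbf f_a\rangle=-1$. The $\mathbf w^a$ span a maximal
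isotropic subspace $\Pi$, and $(\bx^a,\Omega^{ab})$ are coordinates on the set of
those $\Pi$ which project onto the first summand. So each $h\in O(\E)$ acts
rationally on these variables. We write $h(\bx)$ for the new value of $\bx^0$.

Equations \eqref{data} say that $\D_k$ maps sections of $\Pi$ into
$\Pi+\R\mathbf g_k$, for some orthonormal vectors $\mathbf g_k\in\Pi^\perp$.
This condition is invariant under $h$. Moreover, the new $H_k$ is a non-zero
linear form in the $H_k^a$. Hence, on a dense open set, $h$ takes nets with data
to nets with data.

Let $h$ be the reflection in a non-isotropic vector $\mathbf v=(s,y,t)$. The
function $\phi=\langle\mathbf w^0,\mathbf v\rangle$ lies in $\cal E$, and its
gradient is $Y=y-\sum s_b\bx^b$. By \eqref{data},
$2\langle\sum s_a\mathbf w^a,\mathbf v\rangle=\langle\mathbf v,\mathbf v\rangle-|Y|^2$.
Therefore
\[
h\Big(\mathbf w^0+\frac{2\phi}{|Y|^2}\sum_as_a\mathbf w^a\Big)
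=\mathbf w^0+\frac{2\phi}{|Y|^2}\Big(\sum_as_a\mathbf w^a-\mathbf v\Big)
=\Big(e_0,\ \bx-\frac{2\phi Y}{|Y|^2},\ *\Big).
\]
So a reflection acts as the Ribaucour transformation \eqref{ribaucour}. The
transformation with the $a$-th datum, which for a column of the Baker function
is the vertex operator of \cite{MM}, corresponds to $\mathbf v=(-e_a,0,e_a)$.
By the Cartan--Dieudonn\'e theorem, every $h$ is a product of at most $N+2M+2$
reflections.

We now show that there are no other transformations. Let
$(\tilde\bu,\tilde\bx)$ be one, and put
$\tilde df=df-\sum_i(\tilde D_if)\,d\tilde u_i$. The differential of the identity
$D_kf=\sum_i\tilde D_if\,D_k\tilde u_i$ gives
$\tilde d\tilde D_i=\tilde D_i\tilde d$. We have $\tilde L_{ij}\tilde\bx=0$, as
for any orthogonal net. So applying $\tilde d$ to the orthogonality relations gives
\begin{equation}\label{tildeK}
\tilde D_i\omega_j+\tilde D_j\omega_i-2\tilde\Gamma_{ij}\omega_i
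-2\tilde\Gamma_{ji}\omega_j=0,\qquad
\omega_i:=\tilde d\tilde\bx\cdot\tilde D_i\tilde\bx .
\end{equation}
Where $\omega$ vanishes identically, the full differential of $\tilde\bx$ is a
combination of those of the $\tilde u_i$, and the transformation is locally
trivial. From now on we work locally where $\omega\neq0$.

\step{The coordinate lines are preserved}
Fix two directions $p\neq q$, and consider the linear forms
$\lambda_i=E_{ip}z+E_{iq}z'$. Suppose that three of them are non-zero on some box.
By Proposition \ref{rigid}, the series
\[
\sum_{m,n\in\Z}\varepsilon_{q,n}(\iota_{p,m}\omega_i)\,z^mz'^n,\qquad i=1,\dots,N,
\]
do not all vanish there. Both exponents are bounded above. Let $s_i$ be the
homogeneous parts of the highest total degree which occurs; they are Laurent
polynomials. By \eqref{shift} and \eqref{tildeK},
$\lambda_is_j+\lambda_js_i=0$ for all $i\neq j$. With three non-zero
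$\lambda$'s this forces all $s_i=0$, a contradiction.

So any two columns of $E$ together have non-zero entries in at most two rows. As
$E$ is invertible and $N\geq3$, each column has exactly one non-zero entry. By
Proposition \ref{rigid}, $\tilde u_i=f_i(u_{\pi(i)})$ for a permutation $\pi$. We
may therefore assume that $\tilde\bu=\bu$ and $\tilde d=d$.

\step{Derivatives and potentials do not occur}
Let $m\geq0$ be the highest level of $\omega$ in direction 1. As in \eqref{top},
$\iota_{1,m}\omega_j=0$ for $j\neq1$. Hence
$\iota_{1,m}d\tilde\bx=Z\tilde\bg_1$ with $0\neq Z\in W$, and
$\tilde\bg_1\cdot\iota_{1,m}dD_2\tilde\bx=D_2Z$.

Suppose $m\geq1$. Put $\gamma=(1,m-1)$ and order $I$ so that $\gamma$ is last. The
$\beta_{\alpha\gamma}$, $\alpha\neq\gamma^+$, are then among the coordinates; let
$\D^\alpha$ be the corresponding partial derivatives. By \eqref{contract},
$\iota_{1,m}df=-\sum_\alpha(\D^\alpha f)r_\alpha$ for all $f\in\A$. Writing
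$Z=\sum z_\alpha r_\alpha$ and $D_2Z=\sum z'_\alpha r_\alpha$, we get
\[
\D^\alpha\tilde\bx=-z_\alpha\tilde\bg_1,\qquad
\tilde\bg_1\cdot\D^\alpha D_2\tilde\bx=-z'_\alpha .
\]
In particular $\D^\alpha\tilde\bx\cdot D_2\tilde\bx=0$. Apply $\D^\delta$ to this
and antisymmetrize in $\alpha,\delta$. The result is
$z_\alpha z'_\delta=z_\delta z'_\alpha$. On a box where $Z\neq0$ we thus have
$D_2Z\in\A Z$, contrary to Proposition \ref{rigid}.

The same holds in every direction, so $\omega_j$ involves only the $w^a$ and
$r_j$. By \eqref{d}, $\tilde\bx$ is a function of $\bu$, the $\bx^a$ and the
$\Omega^{ab}$.

\step{A Liouville argument}
Define matrices $T_a$ by $T_av=X_a(v)\tilde\bx$. By \eqref{Dlow}, the
orthogonality relations are polynomial in the $H^a_k$. Their coefficients give
\[
T_av\cdot T_bv'=0,\qquad T_av\cdot\frac{\D\tilde\bx}{\D u_j}=0
\]
for an open set of orthonormal pairs $v,v'$, and hence for all of them. So every
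$T_a^\tr T_b$ is scalar. Since $d\tilde\bx\neq0$, some $T_a$ is non-zero on a dense
open set. There $\tilde\bx$ is independent of $\bu$, and locally $T_a=\ell_aR$
with $R$ orthogonal and $(\ell_a)\neq0$.

Write $X_{a\mu}=X_a(e_\mu)$ and $R_\mu=Re_\mu$, so that
$X_{a\mu}\tilde\bx=\ell_aR_\mu$. We apply $[X_{a\mu},X_{b\nu}]=0$, $\mu\neq\nu$,
three times. First, on $\tilde\bx$ it gives
$X_{a\mu}(\ell_bR_\nu)=X_{b\nu}(\ell_aR_\mu)$. Take $a=b$ with $\ell_a\neq0$. For
distinct $\mu,\nu,\kappa$, the product $R_\kappa\cdot X_{a\mu}R_\nu$ is then
symmetric in $\mu,\nu$ and antisymmetric in $\nu,\kappa$, so it vanishes. With
this $a$ and arbitrary $b$ it follows that $R_\kappa\cdot X_{b\nu}R_\mu=0$, and
that $p_{b\mu}:=R_\nu\cdot X_{b\nu}R_\mu$ is independent of $\nu\neq\mu$. With
$p_a=(p_{a\mu})_\mu$ we obtain, for all indices,
\[
X_{a\mu}\ell_b=\ell_ap_{b\mu},\qquad
X_{a\mu}R_\nu=p_{a\nu}R_\mu-\delta_{\mu\nu}Rp_a .
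\]
Second, we apply the commutator to $R_\kappa$ and take the component along
$R_\nu$. For $\kappa\neq\mu,\nu$ this gives
$X_{a\mu}p_{b\kappa}=p_{a\kappa}p_{b\mu}$. For $\kappa=\mu$ it gives
$q^\mu_{ab}+q^\nu_{ba}=-p_a\cdot p_b$, where
$q^\mu_{ab}=X_{a\mu}p_{b\mu}-p_{a\mu}p_{b\mu}$. As $N\geq3$, $q^\mu_{ab}$ does not
depend on $\mu$, and
\[
X_{a\mu}p_{b\nu}=p_{a\nu}p_{b\mu}+\delta_{\mu\nu}q_{ab},\qquad
q_{ab}+q_{ba}=-p_a\cdot p_b .
\]
Third, the commutator applied to $p_{c\nu}$ gives $X_{a\mu}q_{bc}=q_{ba}p_{c\mu}$.

By these equations, the vectors
\[
\mathbf z=\sum_c\ell_c\mathbf w^c,\qquad
\mathbf n_\nu=\mathbf e_\nu+\sum_cp_{c\nu}\mathbf w^c,\qquad
\mathbf m_b=\mathbf f_b+\sum_cq_{bc}\mathbf w^c
\]
satisfy the linear system
\begin{equation}\label{linear}
X_{a\mu}\mathbf z=\ell_a\mathbf n_\mu,\qquad
X_{a\mu}\mathbf n_\nu=p_{a\nu}\mathbf n_\mu+\delta_{\mu\nu}\mathbf m_a,\qquad
X_{a\mu}\mathbf m_b=q_{ba}\mathbf n_\mu .
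\end{equation}
So do the $\R^{M+1}\oplus\R^N$-valued functions
\begin{equation}\label{second}
(e_0,\tilde\bx),\qquad(0,R_\nu),\qquad(0,-Rp_b).
\end{equation}

Fix a point, and put $\mathbf v_b=\mathbf m_b+\sum_\nu p_{b\nu}\mathbf n_\nu$. The
basis $(\mathbf w^a,\mathbf n_\nu,\mathbf v_b)$ has the same Gram matrix as
$(\mathbf w^a,\mathbf e_\nu,\mathbf f_b)$. Change the basis of $\Pi$ so that its
first vector is $\mathbf z$, and make the dual change of the $\mathbf v_b$. Let
$h\in O(\E)$ map the resulting basis to the basis
$(\mathbf w^a,\sum_\mu(R_\nu)_\mu\mathbf e_\mu,\mathbf f_b)$ attached to any
subspace whose coordinate $\bx^0$ is $\tilde\bx$.

At the chosen point, the first two components of $h\mathbf z$, $h\mathbf n_\nu$ and
$h\mathbf m_b$ are \eqref{second}. By Chow's theorem, nearby points are reached
along integral curves of the $X_{a\mu}$. So uniqueness for \eqref{linear} gives
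$h\mathbf z=(e_0,\tilde\bx,*)$ on a neighbourhood. Since $h\mathbf z\in h\Pi$,
this means that $\tilde\bx=h(\bx)$. We have proved

\begin{Th}
Let $N\geq3$ and $M\geq0$. Near each point of a dense open subset of $\cal O$, a
transformation of orthogonal nets is either trivial or of the form
\[
\tilde u_i=f_i(u_{\pi(i)}),\qquad\tilde\bx=h(\bx),
\]
with a permutation $\pi$ and a constant $h\in O(N+M+1,M+1)$. Conversely, on a
dense open set every such $h$ defines a transformation, which is a product of at
most $N+2M+2$ Ribaucour transformations. For $M=0$ it is a M\"obius
transformation.
\end{Th}

\end{document}
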